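\documentclass[11pt]{article}

\usepackage{fullpage,times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Trained Dual Prices applied to \\ Matroid Intersection in Random-Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study matroid intersection when the elements arrive once, in random
order, and the algorithm can store only about as many elements as an
optimal solution contains. The best known approximation ratio is
$2/3-\eps$, while for matchings a ratio of $1-\eps$ has recently been
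achieved. We show that neither is the right answer for matroids. First,
we give a polynomial-time algorithm that repeatedly trains dual prices on
the part of the stream seen so far. It achieves expected ratio $0.72$,
and does so for arbitrary weights. Second, we prove that no algorithm with
near-linear memory achieves a constant ratio above
$2\sqrt6-4\approx0.899$, even for unit weights and explicitly represented
binary matroids. Thus the approximation scheme for matchings does not
extend to matroid intersection.
\end{abstract}

\section{Introduction}

Many allocation problems ask for a valuable set that satisfies two
families of constraints, each of which is a matroid. When there are far
more candidates than a solution can contain, one would like to read the
candidates once and retain only a few of them. This paper studies how much
value can be preserved in this way.

Formally, $M_1$ and $M_2$ are matroids on a set $E$ of $m$ elements, with
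rank functions $r_1$ and $r_2$. Each element $e$ has a weight $w_e>0$. A
set is \emph{feasible} if it is independent in both matroids. For
$F\subseteq E$, let $\nu(F)$ be the largest size and $\opt(F)$ the largest
weight of a feasible subset of $F$. We write $\mu=\nu(E)$ and
$\opt=\opt(E)$. The elements arrive one at a time. The algorithm may test
independence of sets made of stored elements and the current element. An
element that is not stored is lost, and at the end the algorithm outputs a
feasible set of stored elements. Its \emph{memory} is the largest number
of elements that it stores at one time.

In adversarial order, the greedy algorithm has ratio $1/2$ for unit
weights. Assadi, Jiang and Xiang~\cite{AJX26} showed that near-linear
space allows no better constant for maximum matching. We therefore consider
the \emph{random-order} model, where the instance is arbitrary and the
order is uniformly random. An algorithm has \emph{ratio} $\gamma$ if, on
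every instance, the expected weight of its output is at least
$\gamma\cdot\opt$.

For matchings in random order, Bernstein~\cite{Ber20} obtained ratio
$2/3-\eps$, Assadi and Behnezhad~\cite{AB21} went slightly above $2/3$,
and Farhadi, Hajiaghayi and Mahdavi~\cite{FHM26} recently reached
$1-\eps$. Only the first of these results has been extended to matroid
intersection. Huang and Sellier~\cite{HS24} achieve $2/3-\eps$ for unit
weights, and to our knowledge neither a better ratio nor any constant
barrier below $1$ was known. This leaves two questions. Can $2/3$ be beaten
for general matroids? Can $1-\eps$ be reached? We answer both, although we
do not determine the optimal constant.

Our algorithm starts from the training-based method of Feldman, Henzinger,
Korula, Mirrokni and Stein~\cite{FHKMS10}. That method solves a dual
program with rescaled capacities on a random prefix of the input, and
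accepts a later arrival if its value exceeds the resulting price. Its
analysis needs large capacities, which matroids do not have. We use the
prices for an easier decision, namely whether to \emph{store} an element.
We also train many times, and store an element if it is worth its price
under any recent training. The elements admitted by early prices then
become training data for later prices. Let
\[
 C=\left(\frac83\right)^{8/5},\qquad
 \gamma^*=\frac{8(C-1)}{9C-1}=0.7205\ldots
\]

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a single-pass polynomial-time algorithm
for weighted matroid intersection in random order with ratio
$\gamma^*-\eps$. Its expected memory is $O(\mu/\eps^5)$ for unit weights,
and $O_\eps(\mu\log(2w_{\max}/w_{\min}))$ in general. It does not need to
know $m$, $\mu$ or the range of the weights.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is $c>0$ such that the following holds for
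infinitely many $r$. Suppose that a randomized single-pass algorithm has
expected memory at most $r^{1+c/\log\log r}$ on unit-weight instances with
$\mu\le r$. Then its ratio on these instances, in random order, is at most
$2\sqrt6-4+\eps$. This holds even if both matroids are binary, each element
arrives with its two representing vectors, and the algorithm has unlimited
time and may base its decisions on everything that it has seen.
\end{theorem}

\subsection{Applications}

In \emph{ad allocation with nested caps}, an element is a pair of an
impression and an advertiser. Each impression is used at most once, and
each advertiser has limits on a laminar family of audience segments. In
the \emph{branching} problem, we select arcs of a digraph that form a
forest with in-degrees at most one. In the \emph{colorful forest} problem,
we select a forest with a quota on each edge color. All three are
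intersections of two matroids, so Theorem~\ref{thm:main} applies to their
weighted versions.

\medskip
In a \emph{secretary problem with a shortlist}~\cite{ASS19}, a candidate
must be shortlisted on arrival, and the final solution is chosen from the
shortlist. Our algorithm never deletes a stored element, so it works in
this model. Theorem~\ref{thm:lower} applies to this model as well, since it
allows the algorithm to remember the rejected candidates.

\subsection{Other Related Work}

Training prices on a random prefix was introduced for AdWords by Devanur
and Hayes~\cite{DH09}, and extended to packing programs
in~\cite{FHKMS10} and by Agrawal, Wang and Ye~\cite{AWY14}, who also
retrain as more data arrive. Random-order streaming matching was first
studied by Konrad, Magniez and Mathieu~\cite{KMM12}. Guruganesh and
Singla~\cite{GS17} beat $1/2$ for matroid intersection in random order. For
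weighted matroid intersection, Garg, Jordan and Svensson~\cite{GJS21}
obtain $1/2-\eps$ in any order.

The closest algorithms to ours are those of~\cite{Ber20,HS24}. They build a
sparse structure on a short prefix, freeze it, and collect the later
elements that it fails to cover. The structure is an edge-degree
constrained subgraph~\cite{BS15} or its matroid analogue. Our prices play
the same role, and are a discretized principal partition of a pair of
matroids; see~\cite{Fuj09}. The first version of~\cite{FHM26} already used
information from the history of the stream to obtain ratio $0.71295$ for
matchings. The main new step in our analysis is Lemma~\ref{lem:main}, an
inequality valid for all pairs of matroids, which we combine over all
training times. Comparing the runs with and without one element is a
standard device in random-order analysis; see~\cite{GM08}.

We treat weights by known methods. Unfolding a weighted edge into unit
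edges is due to Kao, Lam, Sung and Ting~\cite{KLST01}. It was used for
streams in~\cite{BDL21}, for random-order streams in~\cite{HW24}, and for
matroid intersection in~\cite{DG26}. The reduction to bounded weights
follows Gupta and Peng~\cite{GP13}.

Our lower bound hides one induced matching in a dense graph, following
Goel, Kapralov and Khanna~\cite{GKK12}. Assadi and Behnezhad~\cite{AB21}
adapted that construction to random order, and ruled out ratios tending to
$1$. We hide the matching by means of a random subspace, and this gives a
constant gap.

\section{A Training-based Algorithm}\label{sec:alg}

In this section we describe the algorithm and prove
Theorem~\ref{thm:main}. We write $\spn_i(A)$ for the set of elements $e$
with $r_i(A+e)=r_i(A)$. We use the following classical results;
see~\cite{Sch03}.

\begin{fact}\label{fact:classical}
Let $F\subseteq E$.
\begin{enumerate}
\item[(a)] (Edmonds~\cite{Edm70}.) $\nu(F)$ is the minimum of
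$r_1(C_1)+r_2(C_2)$ over all partitions $(C_1,C_2)$ of $F$.
\item[(b)] (Frank~\cite{Fra81}.) If $w$ is integral, there are integral
$w^1,w^2$ on $F$ with $w=w^1+w^2$ and
$\opt(F)=\max w^1(I_1)+\max w^2(I_2)$, where $I_i$ ranges over the subsets
of $F$ independent in $M_i$.
\item[(c)] A submodular function has a unique maximal minimizer. This
minimizer, and a maximum-weight feasible set, can be computed in
polynomial time.
\end{enumerate}
\end{fact}

\noindent{\bf Prices.} Assume for now that all weights are $1$, and fix an
integer $K\ge3$. For a training set $F$ and $j\in\{1,\dots,K\}$, we multiply
the capacities of $M_1$ by $j$ and those of $M_2$ by $K+1-j$. The dual of
this rescaled problem is to minimize the submodular function
\[
 h_j(A)=j\,r_1(A)+(K+1-j)\,r_2(F\setminus A),\qquad A\subseteq F.
\]
Let $A_j$ be its maximal minimizer, and put
\[
 S^1_j=A_j,\qquad S^2_j=F\setminus A_{K+1-j},\qquad
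 \Phi(F)=\sum_{j=1}^K h_j(A_j).
\]

\begin{definition}
The \emph{price} $p_i(e)$ of an element $e$ in $M_i$ is the largest
$j\in\{1,\dots,K\}$ with $e\in\spn_i(S^i_j)$, or $0$ if there is none. The
element is \emph{profitable for $F$} if $p_1(e)+p_2(e)\le K-3$.
\end{definition}

\noindent{\bf Integer weights.} Now let the weights lie in
$\{1,\dots,W\}$. Replace each element $e$ by unit-weight \emph{copies}
$(e,1),\dots,(e,w_e)$. The copy $(e,k)$ belongs to \emph{block} $k$ of the
first matroid and to block $w_e+1-k$ of the second. A set of copies is
independent in $\wt M_i$ if, within each block, the underlying elements are
independent in $M_i$. Each $\wt M_i$ is a direct sum of restrictions of
$M_i$, and hence a matroid. Let $\wt F$ be the set of all copies of elements
of $F$. We call $e$ profitable for $F$ if some copy of $e$ is profitable
for $\wt F$ with respect to $\wt M_1$ and $\wt M_2$.

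\medskip
Fix a small $\delta>0$ with $1/\delta$ an integer. The \emph{Retraining
Algorithm} is as follows.

\begin{enumerate}
\item Start with $F=\emptyset$. Give the arriving elements, as time stamps,
the successive points of a Poisson process of rate $1$.
\item Generate \emph{checkpoints} by an independent Poisson process on
$(0,\infty)$ with intensity $1/(\delta^2t)$. At a checkpoint $t$, record the
current set $F$ as a \emph{snapshot}. It is \emph{active} until time
$t/\delta$.
\item Add an arriving element to $F$ if it is profitable for the current
$F$ or for an active snapshot. Otherwise discard it.
\item At the end, output a maximum-weight feasible subset of $F$.
\end{enumerate}

A snapshot is a prefix of the list of stored elements, so it needs no
additional elements. Checkpoints that expire before the first arrival need
not be generated. The running time is polynomial by
Fact~\ref{fact:classical}(c).

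The intuition is that the prices split an optimal solution into two parts.
The profitable elements will be stored if they have not yet arrived. The
other elements have high prices, and high prices certify that $F$ contains
substitutes for them. Each optimal element that gets stored moves from the
first part to the second. Unless $F$ already contains a good solution, the
next prices must therefore make further optimal elements profitable.

\subsection{Proof of Theorem~\ref{thm:main} for Integer Weights}

We first bound the memory and then the ratio.
Lemmas~\ref{lem:uncross}, \ref{lem:progress} and~\ref{lem:main} concern an
arbitrary pair of matroids with unit weights. We apply them to
$\wt M_1$ and $\wt M_2$ by way of the following proposition.

\begin{proposition}\label{prop:unfold}
If $I$ is feasible, then so is $\wt I$. For every $F\subseteq E$ we have
$\nu(\wt F)=\opt(F)$.
\end{proposition}
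\begin{proof}
The elements underlying a block of $\wt I$ form a subset of $I$. This proves
the first claim, and also $\nu(\wt F)\ge\opt(F)$. For the converse, take
$w^1,w^2$ from Fact~\ref{fact:classical}(b). The copies $(e,k)$ with
$k\le w^1_e$ have rank at most
\[
 \sum_{k\ge1}r_1(\{e\in F:w^1_e\ge k\})=\max w^1(I_1)
\]
in $\wt M_1$, where the equality is the greedy formula. Every other copy
satisfies $w_e+1-k\le w^2_e$, so the other copies have rank at most
$\max w^2(I_2)$ in $\wt M_2$. Now apply Fact~\ref{fact:classical}(a).
\end{proof}

\begin{lemma}\label{lem:uncross}
Let $1\le j<j'\le K$. If $A$ minimizes $h_j$ and $A'$ minimizes $h_{j'}$,
then $A'\subseteq\spn_1(A)$ and
$F\setminus A\subseteq\spn_2(F\setminus A')$. Moreover, $A\cup A'$
minimizes $h_j$.
\end{lemma}
\begin{proof}
Let $D=A'\setminus A$, and define
\begin{align*}
 u&=r_1(A\cup D)-r_1(A), &
 v&=r_2(F\setminus A)-r_2(F\setminus(A\cup D)),\\
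 u'&=r_1(A')-r_1(A'\setminus D), &
 v'&=r_2((F\setminus A')\cup D)-r_2(F\setminus A').
\end{align*}
Submodularity gives $0\le u\le u'$ and $0\le v'\le v$. Adding $D$ to $A$
cannot decrease $h_j$, and removing $D$ from $A'$ cannot decrease
$h_{j'}$. Hence
\[
 ju\ \ge\ (K+1-j)v\ \ge\ (K+1-j')v'\ \ge\ j'u'\ \ge\ j'u .
\]
It follows that $u=0$, and then $v=v'=0$. These equalities give the three
claims.
\end{proof}

By maximality, $A_1\supseteq\dots\supseteq A_K$. Put $A_0=F$ and
$A_{K+1}=\emptyset$. For $0\le\ell\le K$, we say that the elements of
$A_\ell\setminus A_{\ell+1}$ have \emph{level} $\ell$ in $M_1$ and level
$K-\ell$ in $M_2$. Then $S^i_j$ is the set of elements of $F$ whose level in
$M_i$ is at least $j$. In particular, the prices of an element of $F$ sum
to at least $K$, so no element of $F$ is profitable for $F$.

\begin{lemma}\label{lem:progress}
The function $\Phi$ is nondecreasing, and $0\le\Phi(F)\le K^2\nu(F)$. If
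$e$ is profitable for $F$, then $\Phi(F+e)\ge\Phi(F)+1$.
\end{lemma}
\begin{proof}
View $\min h_j$ as a minimum over partitions of $F$ into two parts.
Deleting an element from a partition cannot increase its cost, so each of
the $K$ minima is nondecreasing in $F$. Each is at most $K\nu(F)$ by
Fact~\ref{fact:classical}(a).

Suppose that $e$ is profitable and $\Phi(F+e)=\Phi(F)$. Let
$\ell=p_1(e)\le K-3$ and $j=\ell+2$. Take an optimal partition of $F+e$ for
the index $j$, and delete $e$. This gives an optimal partition
$(A,F\setminus A)$ of $F$ with the same cost. Thus $e\in\spn_1(A)$ or
$e\in\spn_2(F\setminus A)$. In the first case, Lemma~\ref{lem:uncross}
gives $e\in\spn_1(A_{\ell+1})$, contradicting $p_1(e)=\ell$. In the second
case it gives $e\in\spn_2(F\setminus A_{\ell+3})$. Then
$p_2(e)\ge K-2-\ell$, so $e$ is not profitable, again a contradiction.
Since $\Phi$ is integral, the lemma follows.
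\end{proof}

For the probabilistic analysis, divide all times by the $(m+1)$-st point of
the process in step~1. The first $m$ points become the order statistics of
$m$ independent uniform variables. Since the arrival order is uniform, the
arrival times $a_e$, $e\in E$, are now independent and uniform on $[0,1]$.
The law of the checkpoints and the expiry rule are invariant under
rescaling. So the checkpoints are still as in step~2, and are independent of
the arrival times. Let $F_t$ be the set stored strictly before time $t$.
The final stored set is $F_1$.

\begin{proposition}\label{prop:memory}
$\E|F_1|\le(1+\delta^{-3})K^2W\mu$.
\end{proposition}
\begin{proof}
Call an arrival an \emph{update} if it is profitable for the current set.
By Lemma~\ref{lem:progress}, every update increases $\Phi(\wt F_t)$ by at
least one. By Proposition~\ref{prop:unfold}, there are at most
$K^2\opt\le K^2W\mu$ updates.

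Let $\lambda(t)$ be the number of elements that have not arrived before $t$
and are profitable for $F_t$, divided by $1-t$. Given the arrivals and
checkpoints before $t$, the remaining arrival times are independent and
uniform on $[t,1]$. Thus updates occur at rate $\lambda(t)$, and
\[
 \int_0^1\E\lambda(t)\,dt\le K^2W\mu .
\]
Given the same history, a checkpoint at $t$ admits at most
$\lambda(t)\,t/\delta$ elements in expectation before it expires.
Checkpoints occur at rate $1/(\delta^2t)$ regardless of the history. Hence
the expected number of elements admitted by snapshots is at most
\[
 \int_0^1\E\lambda(t)\cdot\frac t\delta\cdot\frac{dt}{\delta^2t}
 \le\delta^{-3}K^2W\mu. \qedhere
\]
\end{proof}

The next lemma makes the idea of substitutes precise. The set $X$ in it
need not be stored.

\begin{lemma}\label{lem:main}
Let $F\subseteq F^*$, and let $X$ and $U$ be disjoint sets whose union is
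feasible. Suppose that no element of $X$ is profitable for $F$, and that
$U\subseteq F^*$. Then
\[
 9\,\nu(F^*)\ \ge\ \Big(8-\frac{108}{K}\Big)|X|+5|U| .
\]
\end{lemma}
\begin{proof}
We construct a collection of \emph{slots} of total value at most
$\frac94\nu(F^*)$, and distribute them among the elements of $X\cup U$.

\medskip\noindent\emph{Two auxiliary functions.} On $[0,1]$, define
\[
 g(x)=\begin{cases}
 0 & x\le 1/3,\\
 3-1/x & 1/3\le x\le 1/2,\\
 x/(1-x) & 1/2\le x\le 2/3,\\
 2 & x\ge 2/3,
 \end{cases}
 \qquad\qquad f(x)=\frac{x}{1-x}\,g(1-x),
\]
with $f(1)=0$. The function $g$ is nondecreasing and $9$-Lipschitz, and
$g(x)+g(1-x)=2$. Moreover,
\begin{equation}\label{eq:fg}
 0\le f\le1\qquad\text{and}\qquad f+g\le 9/4 .
\end{equation}
Indeed, for $0<x\le1/2$ we have $g(1-x)\le(1-x)/x$, so both $f$ and $g$ are
at most $1$. For $1/2\le x\le2/3$, put $\rho=x/(1-x)$. Then
$f=\rho(2-\rho)\le1$ and $f+g=\rho(3-\rho)\le9/4$. For $x\ge2/3$ we have
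$f=0$ and $g=2$. Write $x_\ell=\ell/(K+1)$.

\medskip\noindent\emph{Optimality of the prices.} Choose a partition
$(C_1,C_2)$ of $F^*$ with $r_1(C_1)+r_2(C_2)=\nu(F^*)$. Build a basis $B_i$
of $F$ in $M_i$ greedily. Scan the elements in decreasing order of their
level in $M_i$, and within a level scan the elements of $C_i$ first. Let
$a^i_\ell$ and $b^i_\ell$ be the numbers of elements of level $\ell$ in
$B_i\cap C_i$ and in $B_i\setminus C_i$, respectively.

Fix $0\le\ell<K$. The partition $(S^1_{\ell+1},S^2_{K-\ell})$ of $F$ is
optimal for the multipliers $\ell+1$ and $K-\ell$. Move the elements of
$(A_\ell\setminus A_{\ell+1})\cap C_1$ from its second part to its first.
The $M_1$-rank of the first part grows by $a^1_\ell$. The second part now
consists of the elements of $M_2$-level above $K-\ell$, together with those
of $M_2$-level $K-\ell$ that lie in $C_2$. So its $M_2$-rank drops by
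$b^2_{K-\ell}$. By optimality,
\[
 (\ell+1)\,a^1_\ell\ \ge\ (K-\ell)\,b^2_{K-\ell}.
\]
Multiplying by $g(x_{K-\ell})/(K-\ell)$ and using
$x_{K-\ell}=1-x_{\ell+1}$, we get
$f(x_{\ell+1})a^1_\ell\ge g(x_{K-\ell})b^2_{K-\ell}$. The same argument
applies with the matroids exchanged. Since $g(x_0)=0$, summing gives
\begin{equation}\label{eq:balance}
 \sum_{i=1}^2\sum_{\ell=0}^K g(x_\ell)\,b^i_\ell
 \ \le\ \sum_{i=1}^2\sum_{\ell=0}^K f(x_{\ell+1})\,a^i_\ell .
\end{equation}

\medskip\noindent\emph{The slots.} Each element of $B_i$ is a slot of $M_i$,
with its own level, and is \emph{marked} if it lies in $C_i$. We add
$r_i(C_i)-|B_i\cap C_i|$ marked slots and $|X|$ unmarked slots, all of
level $0$. Thus $M_i$ has exactly $r_i(C_i)$ marked slots. A slot of level
$\ell$ has value $\frac94-f(x_{\ell+1})$ if it is marked, and $g(x_\ell)$
otherwise. By~\eqref{eq:balance} and $f\ge0$, the total value of all slots
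is at most $\frac94\nu(F^*)$. By~\eqref{eq:fg} and the monotonicity of $g$,
every slot of level $\ell$ has value at least $g(x_\ell)\ge0$, and every
marked slot has value at least $5/4$.

\medskip\noindent\emph{Distributing the slots.} Fix $i$. We claim that
distinct slots of $M_i$ can be given to the elements of $X\cup(U\cap C_i)$
so that each $e\in X$ gets a slot of level at least $p_i(e)$, and each
element of $U\cap C_i$ gets a marked slot. We check Hall's condition for
$X'\subseteq X$ and $U'\subseteq U\cap C_i$, recalling that $X'\cup U'$ is
independent. If $X'$ is empty, the condition is $|U'|\le r_i(C_i)$, which
holds. Otherwise let $\ell=\min_{e\in X'}p_i(e)$.
\begin{itemize}
\item If $\ell=0$, all slots are available, and there are at least
$|X|+r_i(C_i)$ of them.
\item If $\ell\ge1$ and $U'$ is empty, then $X'$ is spanned by the elements
of $B_i$ of level at least $\ell$. These are the available slots.
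\item If $\ell\ge1$ and $U'$ is nonempty, then $X'\cup U'$ is spanned by
$C_i$ together with the unmarked elements of $B_i$ of level at least
$\ell$. So its size is at most $r_i(C_i)+\sum_{k\ge\ell}b^i_k$, which is the
number of available slots.
\end{itemize}
This proves the claim.

Each element of $U$ lies in $C_1$ or $C_2$, and so receives value at least
$5/4$. Each $e\in X$ has $p_1(e)+p_2(e)\ge K-2$, that is,
$x_{p_1(e)}+x_{p_2(e)}\ge1-3/(K+1)$. It therefore receives value at least
$g(x_{p_1(e)})+g(x_{p_2(e)})\ge2-27/K$. Hence
$\frac94\nu(F^*)\ge(2-27/K)|X|+\frac54|U|$.
\end{proof}

We now apply Lemma~\ref{lem:main} at every checkpoint.

\begin{proposition}\label{prop:ratio}
$\E[\opt(F_1)]\ge(\gamma^*-O(\delta+1/K))\,\opt$.
\end{proposition}
\begin{proof}
Cut $[\delta,1]$ into intervals of length $\delta/2$. The probability that
one of them contains no checkpoint is at most
$(2/\delta)e^{-1/(2\delta)}=O(\delta)$. Condition on a choice of the
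checkpoints for which this does not happen, and let $\gamma$ be the
conditional expectation of $\opt(F_1)/\opt$. It suffices to show that
$\gamma\ge\gamma^*-O(\delta+1/K)$.

Fix an optimal solution $O$. For $e\in O$, consider the run in which $e$ is
removed and all other arrival times and all checkpoints are unchanged. Let
$\tau_e$ be the first checkpoint in $[\delta,1)$ at which $e$ is profitable
for the snapshot of that run, or $\infty$ if there is none. Then $\tau_e$
is independent of $a_e$. The true run has two properties.
\begin{enumerate}
\item[(i)] If $\tau_e<a_e$, then $e$ is stored. Indeed, the two runs agree
before $a_e$, and a snapshot taken at time $\delta$ or later stays active
until the end.
\item[(ii)] If $t\in[\delta,1)$ is a checkpoint and $t<\tau_e$, then $e$ is
not profitable for $F_t$. This is clear if $e\in F_t$. Otherwise $e$ has
either not arrived or been discarded, and then $F_t$ is the same in both
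runs.
\end{enumerate}
Define
\[
 N(t)=\frac1{\opt}\sum_{e\in O}w_e\Pr[\tau_e\le t],\qquad
 P(t)=\int_0^tN(s)\,ds .
\]
By independence, the elements of $O$ with $\tau_e<a_e<t$ have expected
weight $P(t)\,\opt$. So (i) gives
\begin{equation}\label{eq:end}
 P(1)\le\gamma .
\end{equation}

For a checkpoint $t\in[\delta,1)$, consider the disjoint sets
\[
 X=\{e\in O:\ \tau_e>t\ \text{ or }\ \tau_e<a_e<t\},\qquad
 U=\{e\in O:\ \tau_e\le t<a_e\}.
\]
By (i) and (ii), no element of $X$ is profitable for $F_t$, and
$U\subseteq F_1$. Their expected weights are $(1-N(t)+P(t))\,\opt$ and
$(1-t)N(t)\,\opt$. Apply Lemma~\ref{lem:main} to
$\wt F_t\subseteq\wt F_1$, $\wt X$ and $\wt U$, use
Proposition~\ref{prop:unfold}, and take expectations. This gives
\[
 9\gamma\ \ge\ 8\,(1-N(t)+P(t))+5(1-t)N(t)-108/K,
\]
or equivalently $(3+5t)N(t)\ge8P(t)+8-9\gamma-108/K$.

Every $t\in[2\delta,1]$ has such a checkpoint in $[t-\delta,t]$. The
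function $(3+5t)N(t)$ is nondecreasing, and $P$ is $1$-Lipschitz. So, with
$\eta=108/K+8\delta$,
\[
 (3+5t)N(t)\ \ge\ Y(t):=8P(t)+8-9\gamma-\eta
 \qquad\text{for all }t\in[2\delta,1].
\]
The function $Y$ is Lipschitz and $Y'=8N$ almost everywhere. Therefore
$Y(t)(3+5t)^{-8/5}$ is nondecreasing on $[2\delta,1]$. Put
$C_\delta=(8/(3+10\delta))^{8/5}=C-O(\delta)$. Using~\eqref{eq:end},
\[
 8-\gamma\ \ge\ Y(1)\ \ge\ C_\delta\,Y(2\delta)\ \ge\
 C_\delta\,(8-9\gamma-\eta).
\]
Hence $\gamma\ge(8(C_\delta-1)-C_\delta\eta)/(9C_\delta-1)
=\gamma^*-O(\delta+1/K)$.
\end{proof}

Take $K=\Theta(1/\eps)$ and $\delta=\Theta(\eps)$.
Propositions~\ref{prop:memory} and~\ref{prop:ratio} give ratio
$\gamma^*-\eps$ with expected memory $O(W\mu/\eps^5)$. For $W=1$, this is
the unit-weight case of Theorem~\ref{thm:main}.

\subsection{Arbitrary Weights}

Assume $\eps\le1/2$, and let $q=\lceil1/\eps\rceil$. For each integer $b$,
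let
\[
 E_b=\{e\in E:\ q^b\le w_e<q^{b+q-1}\}.
\]
The elements of $E_b$ arrive in uniformly random order. We run a separate
instance of the Retraining Algorithm on each $E_b$, starting it when its
first element arrives. This instance rounds weights down to multiples of
$q^{b-1}$. It thus loses at most a $1/q$ fraction of each weight, and works
with integers up to $W=q^q$. At the end we output a maximum-weight feasible
subset of all stored elements. Only $O(q+\log(w_{\max}/w_{\min}))$ of the
sets $E_b$ are nonempty, which gives the memory bound.

For a residue $\sigma$ modulo $q$, the sets $E_b$ with $b\equiv\sigma$ are
disjoint. Each element is missed by their union for exactly one $\sigma$.
Fix a residue that misses at most a $1/q$ fraction of the weight of an
optimal solution. The solutions $I_b$ found for this residue satisfy
\[
 \E\sum_{b\equiv\sigma}w(I_b)\ \ge\ (\gamma^*-\eps)(1-1/q)^2\,\opt .
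\]
Merge them into a feasible set $J$ in decreasing order of $b$. In each
matroid, the current $J$ can be extended by all but at most $|J|$ elements
of $I_b$. So we can add all but at most $2|J|$ elements of $I_b$ and remain
feasible. Charge the omitted elements to the members of $J$, at most two to
each. If $e\in E_b$ and $k\ge1$, the elements of $E_{b-kq}$ have weight at
most $w_e/q^k$. The total omitted weight is therefore at most
$2w(J)/(q-1)$ for the final $J$. It follows that
$\E[w(J)]\ge(\gamma^*-O(\eps))\,\opt$. Rescaling $\eps$ completes the proof
of Theorem~\ref{thm:main}. \qed

\section{A Barrier to Training}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. The intuition is that
random vectors from an unknown $d$-dimensional subspace look like random
vectors from the whole space until almost $d$ of them have been seen. We
let such a subspace determine which elements matter. The algorithm then has
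no useful information for a constant fraction of the stream.

A matching in a graph is \emph{induced} if no other edge of the graph joins
two of its vertices.

\begin{fact}[Goel, Kapralov and Khanna~\cite{GKK12}]\label{fact:rs}
For every sufficiently small $\zeta>0$ there is $c'>0$ with the following
property. For infinitely many $n$, some bipartite graph with $n$ vertices on
each side is the edge-disjoint union of $T\ge n^{c'/\log\log n}$ induced
matchings, each of size $\lfloor(1/2-\zeta)n\rfloor$.
\end{fact}

We also use an elementary estimate. In a $D$-dimensional space over
$\mathbb F_2$, a list of $k$ independent uniform vectors is linearly
independent modulo a fixed $d$-dimensional subspace, except with probability
at most
\begin{equation}\label{eq:indep}
 \sum_{j=0}^{k-1}2^{d+j-D}\le2^{d+k-D}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a small $\zeta>0$. Take a graph from Fact~\ref{fact:rs}, with sides
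$V_1,V_2$ and induced matchings $\Gamma_1,\dots,\Gamma_T$ of size $s$. Let
\[
 t=3-\sqrt6,\qquad d=\Big\lceil\frac{st}{1-t}\Big\rceil,\qquad r=2n+2d .
\]
All asymptotic notation refers to $n\to\infty$ with $\zeta$ fixed.

\medskip\noindent\emph{The instance.} Choose $J$ uniformly from
$\{1,\dots,T\}$. Call the vertices covered by $\Gamma_J$ \emph{special} and
the others \emph{ordinary}. We represent $M_i$ in the space
$\mathbb F_2^{V_i}\oplus Z_i$, where $Z_i$ has dimension $2(n+3d)$. Let
$\mathbf 1_v$ be the unit vector of a vertex $v$. Choose a uniformly random
$d$-dimensional subspace $H_i$ of $Z_i$, independently for $i=1,2$. There
are three kinds of elements. Given $J,H_1,H_2$, all random vectors below
are independent.
\begin{itemize}
\item Each \emph{edge} $uv$, with $u\in V_1$ and $v\in V_2$, has the vector
$\mathbf 1_u$ in $M_1$ and $\mathbf 1_v$ in $M_2$.
\item Each vertex $v\in V_i$ has a \emph{pendant} element, whose vector in
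$M_i$ is $\mathbf 1_v$. Its vector in $M_{3-i}$ is uniform in $H_{3-i}$ if
$v$ is special, and uniform in $Z_{3-i}$ if $v$ is ordinary.
\item For each $i$ there are $d$ \emph{fillers} of type $i$. Their vectors
in $M_i$ are uniform in $H_i$, and their vectors in $M_{3-i}$ are uniform in
$Z_{3-i}$.
\end{itemize}
Each matroid uses $n$ unit vectors and $n+2d$ random vectors, so
$\mu\le r$.

\medskip\noindent\emph{The optimum.} Take $\Gamma_J$, the $2(n-s)$ pendants
of ordinary vertices, and $d-\lceil\sqrt n\rceil$ fixed fillers of each
type. In $M_i$, the unit vectors of this set are distinct.
By~\eqref{eq:indep}, with probability $1-o(1)$ its vectors drawn from $H_i$
are linearly independent, and its vectors drawn from $Z_i$ are linearly
independent modulo $H_i$. Thus
\begin{equation}\label{eq:opt}
 \E[\opt]\ \ge\ s+2(n-s+d)-o(n).
\end{equation}

\medskip\noindent\emph{The role of $\Gamma_J$.} Let $L_i$ be the subspace
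spanned by $H_i$ and the unit vectors of the ordinary vertices of $V_i$. It
has dimension $n-s+d$. Every element outside $\Gamma_J$ has its
$M_i$-vector in $L_i$ for some $i$. For pendants and fillers this is
immediate. For edges it holds because $\Gamma_J$ is induced. So a feasible
set has at most $2(n-s+d)$ elements outside $\Gamma_J$.

\medskip\noindent\emph{The prefix hides $J$.} Consider the first
$\lfloor(t-\zeta)m\rfloor$ arrivals. We even tell the algorithm which edge,
pendant or filler each arrival is, since these labels and their order are
independent of $J$.

Exactly $s+d$ elements draw a vector from $H_i$, and $t(s+d)\le d$. The
number of them in the prefix is hypergeometric with mean at most
$d-\zeta s$. By Hoeffding's inequality it is at most $d-\zeta s/2$ with
probability $1-o(1)$. So, by~\eqref{eq:indep}, the following event
$\mathcal E$ has probability $1-o(1)$: in each matroid, all the random
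vectors in the prefix are linearly independent.

Condition on $J$, on the order and on $\mathcal E$. The joint law of these
vectors is invariant under $GL(Z_1)\times GL(Z_2)$, because $H_1$ and $H_2$
are uniform. This group acts transitively on pairs of linearly independent
lists of given lengths. Hence the two lists are uniform among all such
pairs. Define an \emph{ideal} prefix by using the same order and always
drawing the lists from this uniform law. The ideal prefix is independent of
$J$, and it can be coupled to equal the real prefix on $\mathcal E$.

\medskip\noindent\emph{The loss.} Let $c=c'/2$ and
$S=r^{1+c/\log\log r}$, so that $S/T=o(n)$. Let $R$ be the set stored at
the end of the prefix. Let $R'=R$ if $|R|\le S/\zeta$, and $R'=\emptyset$
otherwise. On the ideal prefix, $R'$ is independent of $J$, so
\[
 \E|R'\cap\Gamma_J|\le \frac{S}{\zeta T}=o(n).
\]
Since $|R'\cap\Gamma_J|\le s$, the coupling shows that this expectation is
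$o(n)$ on the real prefix as well. There $\Pr[R\ne R']\le\zeta$ by Markov's
inequality, so $\E|R\cap\Gamma_J|\le\zeta s+o(n)$. In expectation,
$(1-t+\zeta)s+o(n)$ edges of $\Gamma_J$ arrive after the prefix. The
expected size of the output is therefore at most
\[
 2(n-s+d)+(1-t+2\zeta)s+o(n).
\]
Comparing with~\eqref{eq:opt}, the ratio of the algorithm is at most
\[
 1-\frac{(t-2\zeta)s}{2n-s+2d}+o(1)
 \ =\ 1-\frac{t(1-t)}{3-t}+O(\zeta)+o(1).
\]
For $t=3-\sqrt6$ we have $t(1-t)/(3-t)=5-2\sqrt6$. Choosing $\zeta$ small
and then $n$ large completes the proof.
\end{proof}

\section{Concluding Remarks}

We have shown that the best ratio for matroid intersection in one
random-order pass with near-linear memory lies between $0.72$ and $0.899$.
Retrained dual prices go beyond $2/3$ for every pair of matroids. Linear
dependence can stay invisible for a constant fraction of the stream, and
this rules out an approximation scheme.

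Several questions remain. (i) What is the optimal constant, and is it the
same with and without weights? (ii) Which classes of matroids admit ratio
$1-\eps$? Graphic matroids are a natural case between bipartite matching
and Theorem~\ref{thm:lower}. (iii) Can retraining improve the known ratios
for submodular objectives over two matroids, or for the intersection of
three or more matroids?

\end{document}
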